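# Let everyone choose from the charity: a short proof of feasible envy-freeness under generalized assignment constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barman, Khan, Shyam and Sreenivas proved that a feasibly envy-free allocation of divisible goods exists under generalized assignment constraints and can be computed in polynomial time. We give a one-page proof. We seek a bundle $c$ such that, when every agent takes her best feasible part of a copy of $c$, exactly $c$ is left over. Envy-freeness is then immediate, and $c$ is found by solving at most $nm+1$ linear programs. As a supplement, we replace the linear programs by Gaussian elimination and obtain a strongly polynomial algorithm.

## 1. The theorem and its history

There are $n\ge 1$ agents and $m$ divisible goods, with one unit of each good. Agent $a$ has values $v_a\in\mathbb Q_{\ge0}^m$, sizes $s_a\in\mathbb Q_{\ge0}^m$ and a budget $B_a\in\mathbb Q_{\ge0}$. Vectors are compared coordinatewise, and $\mathbf 1$ is the all-ones vector.

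A bundle $y\ge0$ is *feasible* for $a$ if $s_a\cdot y\le B_a$. An *allocation* gives each agent $a$ a feasible bundle $x_a$, with $\sum_a x_a\le\mathbf 1$. The remainder $\mathbf 1-\sum_a x_a$ is the *charity*. The allocation is *feasibly envy-free* (FEF) if $v_a\cdot x_a\ge v_a\cdot y$ whenever $y$ is feasible for $a$ and is at most another agent's bundle or at most the charity.

**Theorem 1** (Barman, Khan, Shyam and Sreenivas [1, Theorem 1]). *An FEF allocation always exists and can be computed in polynomial time.*

The results of [1] on indivisible goods are independent of this theorem and are not treated here.

### Previous proofs

The proof in [1] adds a fictional good and gives each agent a threshold that determines her "internal" and "edge" goods. It defines a property called density domination and shows that it implies FEF. It then uses two families of linear programs. Its key lemma says that if the first program is infeasible and the second is feasible, then some threshold can be raised. That lemma is proved by an auxiliary optimization and two perturbation arguments. The algorithm solves $O(n^2m)$ linear programs. Elkind, Igarashi and Teh [3] adapted the method to chores.

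Barman, Caragiannis and Shyam [2] gave a simpler proof of existence, for more general constraints and valuations. They cut the goods into small pieces, apply the theorem of [1] on indivisible goods, and pass to a limit. As they note, this does not directly give an algorithm. They also show that the set of FEF allocations can be non-convex.

I know of no other proof of the polynomial-time statement. The recent strongly polynomial algorithm of Lim and Teh [4] concerns indivisible goods and envy-freeness up to one good.

### What is new

Section 2 proves Theorem 1 in full by reducing it to the single equation (2) below. Like [1], it sorts goods by density and solves a sequence of linear programs. It needs no fictional good, no density domination, no second family of programs, and no lemma to select an agent whose threshold can move. The only outside result used is that linear programs can be solved in polynomial time [6], which [1] also uses.

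Section 4, which is not needed for Theorem 1, improves the running time to strongly polynomial. To my knowledge this is also new.

Several ingredients are classical. Rationing by a common cap appears in fixed-price equilibria and the uniform rule [7, 8], and in stable assignment problems [9, 10]. Guessing which term attains a minimum and then correcting the guess is strategy iteration [11]. A guessed set that only grows appears in the algorithms of Chandrasekaran [12] and Eisenberg and Noe [13].

## 2. Proof of Theorem 1

### Greedy choice

Each agent $a$ lists her goods of size zero first, followed by the others in nonincreasing order of $v_{ag}/s_{ag}$. Write $h\prec_a g$ if $h$ comes before $g$ in her list. Offered a bundle $c\ge0$, she takes its goods in this order until her budget runs out. The amount of $g$ that she takes is

$$
d_{ag}(c)=\max\bigl\{0,\ \min\{c_g,\ r_{ag}(c)\}\bigr\},
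\qquad\text{where}\quad
r_{ag}(c)=\frac{B_a-\sum_{h\prec_a g}s_{ah}c_h}{s_{ag}}.
\tag{1}
$$

If $s_{ag}=0$, set $r_{ag}=+\infty$. Otherwise $r_{ag}$ is affine and nonincreasing in $c$. The following textbook fact is proved for completeness.

**Lemma** (fractional knapsack [5]). *The bundle $d_a(c)$ has maximum value for $a$ among her feasible bundles $y\le c$.*

*Proof.* If $c$ is feasible, then $d_a(c)=c$ and the claim is clear. Otherwise, let $e$ be the first good that does not fit entirely. Then $d=d_a(c)$ agrees with $c$ before $e$, vanishes after $e$, and has size exactly $B_a$. Put $\rho=v_{ae}/s_{ae}$. For feasible $y\le c$, we have $(v_{ag}-\rho s_{ag})(d_g-y_g)\ge0$ for every $g$. Summing gives $v_a\cdot(d-y)\ge\rho(B_a-s_a\cdot y)\ge0$. ∎

### One equation

It suffices to find $c\ge0$ with

$$
c+\sum_a d_a(c)=\mathbf 1.
\tag{2}
$$

Indeed, give $d_a(c)$ to each agent $a$. The charity is then $c$, and every agent's bundle is at most $c$. Each agent holds her best feasible part of $c$, so the allocation is FEF.

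### Solving the equation

Let

$$T(c)=\{(a,g): r_{ag}(c)\le c_g\}$$

be the set of pairs for which $r_{ag}$ attains the minimum in (1). Given a guess $S$ for this set, consider the following linear program in the variables $c,x_1,\dots,x_n\in\mathbb R^m$:

$$
\begin{aligned}
\mathrm{LP}(S):\quad \text{maximize}\quad &\textstyle\sum_g c_g\\
\text{subject to}\quad &\textstyle c+\sum_a x_a\le\mathbf 1,\\
&0\le x_a\le c &&\text{for all } a,\\
&x_{ag}\ge r_{ag}(c) &&\text{for }(a,g)\in S,\\
&x_{ag}=c_g &&\text{for }(a,g)\notin S.
\end{aligned}
$$

> **Algorithm.** Start with $S=\varnothing$. Compute an optimal solution $(c,x)$ of $\mathrm{LP}(S)$. If $T(c)=S$, output $d(c)=(d_1(c),\dots,d_n(c))$. Otherwise replace $S$ by $T(c)$ and repeat.

Every feasible point $(c,x)$ of $\mathrm{LP}(S)$ has two properties.

**(i) $S\subseteq T(c)$.** For $(a,g)\in S$ we have $r_{ag}(c)\le x_{ag}\le c_g$.

**(ii) $(c,d(c))$ is feasible for $\mathrm{LP}(T(c))$.** Each $x_{ag}$ is nonnegative and at least $\min\{c_g,r_{ag}(c)\}$. Hence $d(c)\le x$, which gives the first constraint. The other constraints follow directly from (1) and the definition of $T(c)$.

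*The algorithm runs in polynomial time.* The first program contains the point $0$, and each later one is feasible by (ii). All variables lie in $[0,1]$, so optima exist. By (i), $S$ grows strictly in every round but the last, so there are at most $nm+1$ rounds. Each program depends only on the input and on $S$, so it has polynomial encoding length.

*The final $c$ satisfies (2).* In the last round $T(c)=S$. By (ii), the point $(c,d(c))$ is feasible for $\mathrm{LP}(S)$. It is optimal because the objective depends only on $c$.

Suppose that $c_g+\sum_a d_{ag}(c)<1$ for some good $g$. Starting from this optimal point, add the same small $\varepsilon>0$ to the variables $c_g,x_{1g},\dots,x_{ng}$. No $r_{ah}$ increases, so every constraint still holds. But the objective increases, a contradiction.

Thus (2) holds, and Theorem 1 is proved. ∎

## 3. Remarks

**Existence alone.** Maximize $\sum_g c_g$ over the compact set $\{c\ge0: c+\sum_a d_a(c)\le\mathbf 1\}$, which contains $0$. By (1), raising $c_g$ by $\varepsilon$ raises each $d_{ag}$ by at most $\varepsilon$ and raises no $d_{ah}$ with $h\ne g$. So a maximizer has no slack in any coordinate and solves (2). For generalized assignment constraints, this replaces the discretization and limit argument of [2].

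**An example.** Take the instance from the last appendix of [1]. Both agents have budget $1$ and values $(1,\frac12)$, and the sizes are $s_1=(1,1)$ and $s_2=(1,8)$. The first round gives $c=(\frac13,\frac13)$ and $T(c)=\{(2,2)\}$. The second gives $c=(\frac13,\frac{11}{24})$ with the same $T(c)$. The agents receive $(\frac13,\frac{11}{24})$ and $(\frac13,\frac1{12})$, and exactly $c$ remains.

**Avoiding waste.** A solution of (2) leaves some of every good to the charity. Theorem 1 allows this, but it is easy to avoid. Replace the first constraint of $\mathrm{LP}(S)$ by $c\le\mathbf 1$ and $\sum_a x_a\le\mathbf 1$. The same proof shows that, at the end, each good $g$ is fully allocated or has $c_g=1$. Therefore any agent's bundle *plus the whole charity* is at most $c$. No agent then prefers a feasible part of such a sum to her own bundle. In particular, nobody can gain by trading with the charity.

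## 4. Supplement: a strongly polynomial algorithm

**Theorem 2.** *An FEF allocation can be computed with $O(nm^3(n+m))$ arithmetic operations and comparisons, on numbers of polynomial encoding length.*

We solve (2) by moving upward through the regions on which it is linear. The sign pattern we exploit is the one in [12]; see [14] for related piecewise-linear problems in financial networks. We use the fact that Gaussian elimination finds the inverse or a nonzero kernel vector of a rational $m\times m$ matrix in $O(m^3)$ operations, on numbers of polynomial length [15].

*Proof.* Put $F(z)=z+\sum_a d_a(z)$, and call $z\ge0$ *safe* if $F(z)\le\mathbf 1$. Safe points lie in $[0,1]^m$. We maintain a safe point $c$, starting at $0$, and never decrease any coordinate.

**Linear regions.** Call the functions $r_{ag}(z)$ and $r_{ag}(z)-z_g$, for $s_{ag}>0$, the *tests*. There are at most $2nm$ tests, all affine and nonincreasing. A test is *live* if it is positive at the current point $c$. Let $R$ be the set of $z\ge c$ at which all live tests are nonnegative.

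The other tests are nonpositive throughout $R$. So on $R$ we have

$$
d_{ag}(z)=
\begin{cases}
z_g &\text{if } s_{ag}=0 \text{ or } r_{ag}-z_g \text{ is live},\\
r_{ag}(z) &\text{if } r_{ag} \text{ is live but } r_{ag}-z_g \text{ is not},\\
0 &\text{otherwise.}
\end{cases}
$$

Hence $F(z)=Az+b$ on $R$, where the off-diagonal entries of $A$ are nonpositive. Both $A$ and $b$ depend only on the input and the set of live tests. Each round falls into one of two cases.

**Case 1: $A^{-1}$ exists and has no negative entry.** Let $q=A^{-1}(\mathbf 1-b)$. Then $q-c=A^{-1}(\mathbf 1-F(c))\ge0$. If $q\in R$, then $q$ solves (2) and we stop. Otherwise, move from $c$ towards $q$ until a live test first vanishes. The new point lies in $R$. It is safe because $Az+b\le\mathbf 1$ on the whole segment.

**Case 2: otherwise.** We can find a vector $y$ that has a negative entry and satisfies $Ay\ge0$: take a suitably signed kernel vector, or a column of $A^{-1}$. Define $\delta_g=\max\{-y_g,0\}$, so that $\delta\ge0$ and $\delta\ne0$. We claim that $A\delta\le0$.

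- If $\delta_g=0$, the sign pattern of $A$ gives $(A\delta)_g\le0$.
- If $\delta_g>0$, the nonnegative vector $\delta+y$ vanishes at $g$, so $(A\delta)_g\le(A(\delta+y))_g\le0$.

Thus the ray $c+t\delta$, $t\ge0$, is safe as long as it stays in $R$. Since the safe points form a bounded set, some live test vanishes on the ray. Move to the first point where this happens.

**Number of operations.** Every round but the last reduces the number of live tests. So there are at most $2nm+1$ rounds, each using $O(nm^2+m^3)$ operations.

**Size of the numbers.** Store $c$ as an integer vector $P$ that is a positive multiple of $(c,1)$. Obtain an integer vector $Q$ by clearing denominators in $(q,1)$ in Case 1, or in $(\delta,0)$ in Case 2. Let $L$ be the integer linear form obtained by homogenizing the test that first vanishes and clearing denominators.

Then $L(P)>0>L(Q)$, and the new point is represented by

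$$L(P)\,Q-L(Q)\,P.$$

Indeed, this is a positive combination of $P$ and $Q$ on which $L$ vanishes. The encoding lengths of $Q$ and $L$ are bounded by a fixed polynomial in the input length, because $Q$ is computed from $A,b$ alone and $L$ from a single test. So each round adds only polynomially many bits to $P$, and all numbers have polynomial length. ∎
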